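\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\conv{\mathrm{conv}}
\def\sign{\mathrm{sign}}
\def\Rad{\mathrm{Rad}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{EMPIRICAL MARGIN DISTRIBUTIONS AND THE OVERFITTING TIME OF ADABOOST}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long AdaBoost can be run before it overfits. For an arbitrary base class and an arbitrary distribution of the instances, the algorithm does not fit label noise at round $t_n$ if and only if the empirical margin distributions converge to the true ones uniformly over $\sqrt{t_n}$ times the convex hull of the base class. This condition can be tested by running AdaBoost on random labels. It follows that AdaBoost remains consistent for $o(n^{1+1/V})$ rounds over a base class of VC-dimension $V$, and for nearly $n^2$ rounds over decision trees of fixed size. Earlier results allowed $n^{1-\epsilon}$ rounds. Over halfspaces in $\R^d$, $d\ge2$, AdaBoost is universally consistent if and only if $t_n\to\infty$ and $t_n=o(n^{1+1/d})$. This closes the gap left open by Bartlett and Traskin (2007). The proofs rest on a comparison between coordinate projections and bounded parts of convex sets, and on a bound showing that combinations of halfspaces cannot absorb noise in narrow spikes.
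\end{abstract}

\noindent{\it Short title}: The Overfitting Time of AdaBoost

\section{Introduction}

Suppose that a label $Y\in\{-1,1\}$ is to be predicted from an instance $X\in S$, given $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. We write $P$ for the law of $(X,Y)$, $\mu$ for the law of $X$ and $P_n$ for the empirical measure. A real function $f$ on $S$ has \emph{margin} $\tilde f(x,y):=yf(x)$ and \emph{generalization error} $R(f):=P\{y\ne\sign f(x)\}$, where $\sign\,0=1$. The Bayes error is $R^*$. AdaBoost (Freund and Schapire (1997)) produces functions $f_1,f_2,\dots$ by adding in each round a multiple of one classifier from a base class $\cH$. It is called \emph{consistent} with stopping times $t_n$ if $R(f_{t_n})\to R^*$ in probability, and \emph{universally consistent} if this holds for every $P$. In experiments, AdaBoost resists overfitting for a very long time. We ask how long.

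Margin theory was created to explain this resistance (Schapire, Freund, Bartlett and Lee (1998)). Koltchinskii and Panchenko (2002) showed that, with high probability, for all $f\in B\,\conv(\cH)$,
\begin{equation}\label{KP}
R(f)\le P_n\{\tilde f\le1\}+CB\,R_n(\cH)+O(n^{-1/2}),
\end{equation}
where $R_n(\cH)$ is the Rademacher complexity. They also studied the uniform convergence of empirical margin distributions in L\'evy distance, and conjectured that boosting generalizes so well partly because it uses only a small subset of the convex hull. Margin bounds have since been brought to optimal order in several settings; see Larsen and Schalburg (2025), H\o gsgaard (2026) and da Cunha, Larsen and Zou (2026). Their optimality is shown on specially constructed examples, and they do not say at which round AdaBoost goes wrong for a given base class.

For noisy data, Jiang (2004) and Bickel, Ritov and Zakai (2006) proved that suitable stopping times exist, and Zhang and Yu (2005) treated restricted step sizes. Bartlett and Traskin (2007) proved that unmodified AdaBoost over a VC-class is consistent with $t_n=n^{1-\epsilon}$; see Telgarsky (2013) for the logistic loss. In the other direction, Jiang (2002) gave examples in which the sample is fitted perfectly after about $n^2\log n$ rounds and consistency fails. Bartlett and Traskin left the range between $n^{1-\epsilon}$ and $n^2\log n$ as an open problem. The barrier at $t\approx n$ is visible in (\ref{KP}): after $t$ rounds $B$ is of order $\sqrt t$, while $R_n(\cH)$ is at least of order $n^{-1/2}$. Whether a perfect fit is harmful at all has also been disputed; see B\"uhlmann and Hothorn (2007), with its discussion, and Wyner, Olson, Bleich and Mease (2017). Liang and Sur (2022) analyze it in a high-dimensional linear model.

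Our results are as follows. They hold for every way of breaking ties in the algorithm, unless stated otherwise.

$\bullet$ Run AdaBoost on $X_1,\dots,X_n$ with independent random labels, and let $e^{-\Lambda_t^\eps}$ be its exponential training loss after $t$ rounds. With high probability, for all $t$, the L\'evy distance between the empirical and the true margin distributions is at most
$$
C\Bigl(\Lambda^\eps_t+\frac{\log\log4t}{n}\Bigr)^{1/8}
$$
uniformly over $\sqrt t\,\conv(\cH)$ (Theorem \ref{T3}). Nothing is assumed about $\cH$. Random labels have been used to measure complexity by Koltchinskii (2001) and by Garg, Balakrishnan, Kolter and Lipton (2021), among others. Here one run of the greedy algorithm certifies the whole convex hull.

$\bullet$ The condition $\Lambda_{t_n}^\eps\to0$ is \emph{necessary and sufficient} for AdaBoost not to fit label noise, and it is equivalent to uniform convergence over the whole set $\sqrt{t_n}\,\conv(\cH)$ (Theorem \ref{T4}). Thus, as far as the time of overfitting is concerned, margin theory is complete, and nothing is gained by passing to a subset of the convex hull. Theorem \ref{T5} is a distribution-free criterion of the same kind for the generalization error.

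$\bullet$ AdaBoost is consistent for $o(n^{1+1/V})$ rounds if $\cH$ has VC-dimension $V\ge2$, and for $o(n^2/\log^{2d-1}n)$ rounds with trees of fixed size in $\R^d$ (Theorem \ref{T6}).

$\bullet$ For halfspaces in $\R^d$, $d\ge2$, universal consistency holds \emph{if and only if}
$$
t_n\to\infty\quad\text{and}\quad t_n=o(n^{1+1/d})
$$
(Theorem \ref{T7}). Moreover, for every noisy problem with a bounded density on a cube, the excess error is bounded away from zero at all rounds beyond a constant multiple of $n^{1+1/d}$. Yet under random label noise of small level the error stays small at all rounds (Theorem \ref{T8}). In the terms of Mallinar et al.\ (2022), the overfitting is neither benign nor catastrophic. Rakhlin and Zhai (2019) proved an inconsistency result in this spirit for kernel interpolation.

Two limitations should be mentioned. For trees, our upper and lower bounds on the stopping time differ by a power of $\log n$, and the negative result assumes midpoint splits. For a general class $\cH$ and a fixed $\mu$, the failure detected by Theorem \ref{T4} occurs at the training instances. Transferring it to new instances requires geometric information about $\cH$, which we supply for halfspaces in Section 6.

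Throughout, $C,c$ are positive constants that may change from line to line. They are absolute in Sections 2--4 unless a dependence is indicated. We make the usual measurability assumptions of empirical process theory.

\section{Bounds for general convex classes in terms of bounded Rademacher complexities}

Let $\eps$ be a vector of independent random signs and $g$ a standard Gaussian vector. For $A\subset\R^n$ put
$$
\Rad(A):=\E\sup_{a\in A}n^{-1}\langle\eps,a\rangle,\qquad w(A):=\E\sup_{a\in A}\langle g,a\rangle .
$$
We say that $A$ \emph{shatters} a set $\sigma$ of coordinates \emph{with margin} $u$ if for each $s\in\{-1,1\}^\sigma$ there is $a\in A$ with $s_ia_i\ge u$ for all $i\in\sigma$. Let $D(A;u)$ be the largest size of such a set.

By Theorem 1 of Mendelson and Vershynin (2003), the logarithm of the covering number of $A\subset[-1,1]^n$ at radius $s$, in the normalized Euclidean metric, is at most $C\log(2/s)$ times the fat-shattering dimension of $A$ at scale $cs$. That dimension is at most $D(A-A;cs)$. Hence Dudley's entropy bound gives, for all $u\in[0,1]$,
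\begin{equation}\label{MV}
\Rad(A)\le Cu+\frac C{\sqrt n}\int_u^1\sqrt{D(A-A;s)\log(2/s)}\,ds .
\end{equation}

In this section $K\subset\R^n$ is compact, convex and symmetric. Its \emph{bounded Rademacher complexity} is
$$
\omega(K):=\Rad\bigl(K\cap[-1,1]^n\bigr).
$$
Let $\varphi$ be the continuous function equal to $1$ on $(-\infty,0]$, to $0$ on $[1,\infty)$, and linear on $[0,1]$. The contraction inequality bounds the complexity of the image of $K$ under $\varphi$ by $\Rad(K)$. The next theorem shows that only the bounded part of $K$ matters.

\begin{theorem}\label{T1}
For $\delta\in(0,1]$ let $A_\delta:=\{(\varphi((v_i-z)/\delta))_{i\le n}:v\in K,\ z\in\R\}$. Then
$$
\Rad(A_\delta)\le C\bigl((\omega(K)/\delta)^{1/3}+n^{-1/2}\bigr).
$$
\end{theorem}

The difficulty is that the vectors which shatter a set of coordinates may be huge on the other coordinates. It is resolved by the following result, in which ${\bf1}=(1,\dots,1)$.

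\begin{theorem}\label{T2}
If $K+\R{\bf1}$ shatters $m\ge8$ coordinates with margin $u\in(0,1]$, then
$$
\omega(K)\ge\frac{c\,u\,m}{n\log(en/m)} .
$$
\end{theorem}

{\bf Proof.} Let $\sigma$ be the shattered set. Put $k:=\lfloor m/2\rfloor-1\ge m/4$, $r:=u\sqrt{m/2}$ and $T:=\{v\in K:|v|=r\}$.

\emph{Step 1: $T$ meets the kernel of every $k\times n$ matrix $G$.} We use Borsuk's theorem, as Tikhomirov (1960) did for the widths of a ball. For $s\in\{-1,1\}^\sigma$ choose $(v^s,z^s)\in K\times\R$ with $s_i(v_i^s+z^s)\ge u$ on $\sigma$. Replacing this pair by half its difference with $(v^{-s},z^{-s})$, we may assume that it is odd in $s$. For $x\in[-1,1]^\sigma$ set
$$
(v(x),z(x)):=\sum_s\Bigl(\prod_{i\in\sigma}\frac{1+s_ix_i}2\Bigr)(v^s,z^s).
$$
This map is odd and continuous, $v(x)\in K$, and $|v_i(x)+z(x)|\ge u$ whenever $|x_i|=1$.

Let $W\subset\R^\sigma$ consist of the values, at $m$ distinct points, of the polynomials of degree at most $k+1$. Then $\dim W=k+2$, and a nonzero vector of $W$ has at most $k+1$ zero coordinates. By compactness there is $N$ such that, for every unit vector $y\in W$, at least $m-k-1\ge m/2$ coordinates of $Ny$ have modulus at least $1$. Let $x(y)$ be $Ny$ with its coordinates truncated to $[-1,1]$. By the Borsuk--Ulam theorem, the odd map $y\mapsto(Gv(x(y)),z(x(y)))\in\R^{k+1}$ has a zero on the unit sphere of $W$. This gives $v\in K\cap\ker G$ with $|v|\ge r$, and a multiple of $v$ lies in $T$.

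\emph{Step 2: $T$ has large Gaussian width.} If $G$ has independent standard normal entries, Gordon's (1988) comparison inequality states that
$$
\E\min_{v\in T}|Gv|\ge r\,\E|(g_1,\dots,g_k)|-w(T).
$$
The left side is zero by Step 1. Hence $w(T)\ge r\sqrt{k/2}\ge um/4$.

\emph{Step 3: passing to bounded vectors.} Put $\ell:=\log(en/m)$ and $\tau:=C_0\sqrt\ell$, where $C_0$ is a large absolute constant. Partition $T$ according to the integer vector obtained by rounding $v/(u\tau)$ towards zero. This vector has $\ell_1$-norm at most $j:=r^2/(u\tau)^2=m/(2\tau^2)$. So the number $N'$ of parts is at most $\binom{2n+\lfloor j\rfloor}{\lfloor j\rfloor}$, and
$$
\log N'\le j\log\frac{3en}j=\frac{m}{2\tau^2}\bigl(\ell+\log(6\tau^2)\bigr)\le\frac m{64}
$$
if $C_0$ is large. The supremum of $\langle g,v\rangle$ over any part is an $r$-Lipschitz function of $g$. By Gaussian concentration, some part $T_0$ therefore satisfies
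$$
w(T_0)\ge w(T)-r\sqrt{2\log N'}\ge um/8 .
$$
Fix $v_0\in T_0$ and let $T':=(T_0-v_0)/2$. Then $T'\subset K\cap[-\tau,\tau]^n$, the vectors of $T'$ have length at most $r$, and $w(T')\ge um/16$.

Split each $g_i$ according to whether $|g_i|\le\tau$. The contraction principle and the Cauchy--Schwarz inequality give
$$
w(T')\le\tau n\Rad(T')+r\bigl(n\E g_1^2I_{\{|g_1|>\tau\}}\bigr)^{1/2}
\le\tau^2n\,\omega(K)+r\bigl(3ne^{-\tau^2/4}\bigr)^{1/2}.
$$
For $C_0\ge2$ we have $e^{-\tau^2/4}\le e^{-C_0^2/4}m/n$, so the last term is at most $um/32$ when $C_0$ is large. Thus $\tau^2n\,\omega(K)\ge um/32$. \qed

Since $\log(ex)\le2\sqrt x$ for $x\ge1$, Theorem \ref{T2} implies
\begin{equation}\label{Dom}
D(K+\R{\bf1};u)\le8+Cn\bigl(\omega(K)/u\bigr)^{2/3},\qquad u\in(0,1].
\end{equation}

{\bf Proof of Theorem \ref{T1}.} The function $\varphi$ is monotone and $1$-Lipschitz, and $(K-K)/2=K$. So a set shattered by $A_\delta-A_\delta$ with margin $s$ is shattered by $K+\R{\bf1}$ with margin $s\delta/2$. Substitute (\ref{Dom}) into (\ref{MV}) with lower limit $0$. The integral converges and gives the bound. \qed

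\section{Bounding the generalization error of AdaBoost in terms of random labels}

Let $\cH=-\cH$ be a class of functions from $S$ into $\{-1,1\}$. Let $\cF_B:=B\,\conv(\cH)$, where convex combinations are finite, and let
$$
\Lambda(f):=-\log P_ne^{-\tilde f}.
$$
AdaBoost starts from $f_0=0$. In round $t$ it forms weights $w_i\propto e^{-Y_if_{t-1}(X_i)}$ that sum to one, and chooses $h_t\in\cH$ with the largest \emph{edge} $\sum_iw_iY_ih_t(X_i)$. If $\gamma_t$ denotes this edge, then
$$
f_t:=f_{t-1}+\alpha_th_t,\qquad\alpha_t:=\frac12\log\frac{1+\gamma_t}{1-\gamma_t}.
$$
Put $\Lambda_t:=\Lambda(f_t)$, and let $\Lambda_t^\eps$ be the same quantity for a run on $(X_i,\eps_i)$, $i\le n$. For $M\ge1$ define
$$
f_{t,M}:=\min(1,M/\Lambda_t)\,f_t ,
$$
which has the same sign as $f_t$. An edge equal to $1$ can occur only in the first round. In that case we put $\Lambda_t=\infty$, $\sign f_t=h_1$ and $f_{t,M}=Mh_1$ for all $t$; then (\ref{ftM}), (\ref{ftM2}) and the lemmas below hold trivially.

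We need a few elementary facts, versions of which appear in Bickel, Ritov and Zakai (2006) and Mukherjee, Rudin and Schapire (2013). Direct computation and the concavity of $\tanh$ on $[0,\infty)$ give
\begin{equation}\label{prog}
\Lambda_t-\Lambda_{t-1}=\log\cosh\alpha_t\ge\alpha_t\gamma_t/2\ge\gamma_t^2/2 .
\end{equation}
Since $\cosh(\sqrt{2\lambda}+\lambda)\ge(1+\lambda)\cosh\lambda\ge e^\lambda$, we have $\alpha_t\le\sqrt{2\lambda}+\lambda$ for $\lambda=\Lambda_t-\Lambda_{t-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{norm}
f_t-f_s\in\cF_B\quad\text{with }B=\sqrt{2(t-s)\Lambda_t}+\Lambda_t,\qquad s\le t .
\end{equation}
The functional $\Lambda$ is concave, and its derivative at $f_s$ in a direction $h$ is the edge of $h$ in round $s+1$. Hence
\begin{equation}\label{conc}
\Lambda(f)-\Lambda_s\le B\gamma_{s+1}\quad\text{whenever }f-f_s\in\cF_B .
\end{equation}
From (\ref{norm}) and concavity we get
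\begin{equation}\label{ftM}
f_{t,M}\in\cF_{3M\sqrt t},\qquad\Lambda(f_{t,M})\ge\min(\Lambda_t,M).
\end{equation}
Finally, by (\ref{prog}), if all edges are at least $\gamma>0$, then
\begin{equation}\label{ftM2}
f_{t,M}\in\cF_{2M/\gamma}\quad\text{for all }t .
\end{equation}

For $y\in\{-1,1\}^n$ define
$$
\hat\omega(B;y):=\max\Bigl\{n^{-1}\sum_iy_if(X_i):f\in\cF_B,\ \max_i|f(X_i)|\le1\Bigr\},
$$
and let $\omega_n(B):=\E_\eps\hat\omega(B;\eps)$. This is the bounded Rademacher complexity of the restriction of $\cF_B$ to the sample.

\begin{lemma}\label{L1}
For every sample with label vector $y$ the following hold.

(a) $\hat\omega(\sqrt t;y)^2\le162\,\Lambda_t$ for all $t\ge1$.

(b) For all $B,M,\beta>0$ there is $t_0=t_0(B,M,\beta)$ such that, if $t\ge t_0$ and $\Lambda_t\le M$, then $\Lambda(f)\le\Lambda_t+\beta$ for all $f\in\cF_B\cup(f_t+\cF_B)$.
\end{lemma}

{\bf Proof.} (a) Let $f$ attain $\omega:=\hat\omega(\sqrt t;y)\in(0,1]$. Since $e^{-x}\le1-x+x^2$ on $[-1,1]$, we have $\Lambda(\omega f/2)\ge\omega^2/4$. We may assume $\Lambda_t\le\omega^2/8$. For $s<t$, (\ref{norm}) then gives $\omega f/2-f_s\in\cF_{9\omega\sqrt t/8}$, and (\ref{conc}) gives $\gamma_{s+1}\ge\omega/(9\sqrt t)$. Now sum (\ref{prog}).

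(b) Suppose that $\Lambda(f)>\Lambda_t+\beta$, and let $s<t$. Put $j=s+1$ if $f\in\cF_B$, and $j=t-s$ if $f\in f_t+\cF_B$. In both cases (\ref{norm}) and (\ref{conc}) give $\gamma_{s+1}\ge\beta/(B+M+\sqrt{2jM})$. Thus
$$
M\ge\Lambda_t\ge\frac{\beta^2}2\sum_{j=1}^t(B+M+\sqrt{2jM})^{-2}.
$$
The series diverges, so this bounds $t$. \qed

Let $L$ be the L\'evy distance: $L(F,G)$ is the least $\delta$ such that $F(z)\le G(z+\delta)+\delta$ and $G(z)\le F(z+\delta)+\delta$ for all $z$. Let $F_f$ and $F_{n,f}$ be the distribution functions of $\tilde f$ under $P$ and $P_n$, and set
$$
\Delta_n(B):=\sup_{f\in\cF_B}L(F_{n,f},F_f).
$$
By rescaling, $\Delta_n(aB)\le a\Delta_n(B)$ for $a\ge1$. In particular, by (\ref{ftM}),
$$
R(f_t)\le P_n\{\tilde f_{t,M}\le\delta\}+\delta\qquad\text{for }\delta=3M\Delta_n(\sqrt t).
$$

\begin{theorem}\label{T3}
Let $x>0$. For each $B>0$, with probability at least $1-2e^{-x}$,
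\begin{equation}\label{first}
\Delta_n(B)\le C\bigl(\E\omega_n(B)\bigr)^{1/4}+C\sqrt{(1+x)/n}.
\end{equation}
Moreover, with probability at least $1-4e^{-x}$, simultaneously for all $t\ge1$,
\begin{equation}\label{second}
\Delta_n(\sqrt t)\le C\Bigl(\Lambda_t^\eps+\frac{x+\log\log4t}n\Bigr)^{1/8}.
\end{equation}
\end{theorem}

{\bf Proof.} Let $Z(B,\delta)$ be the supremum of $|(P_n-P)\varphi((\tilde f-z)/\delta)|$ over $f\in\cF_B$ and $z\in\R$. As in Theorem 10 of Koltchinskii and Panchenko (2002), the inequalities $I_{\{v\le z\}}\le\varphi((v-z)/\delta)\le I_{\{v\le z+\delta\}}$ give
$$
\Delta_n(B)\le\max(\delta,Z(B,\delta)).
$$
Apply Theorem \ref{T1} to $K=\{(Y_if(X_i))_{i\le n}:f\in\cF_B\}$, for which $\omega(K)=\omega_n(B)$. Symmetrization and the bounded differences inequality show that, with probability at least $1-3e^{-x}$,
\begin{equation}\label{Z}
Z(B,\delta)\le C\bigl(\omega_n(B)/\delta\bigr)^{1/3}+C\sqrt{(1+x)/n}.
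\end{equation}
By the same argument and Jensen's inequality, this bound holds with $\E\omega_n(B)$ in place of $\omega_n(B)$, with probability at least $1-2e^{-x}$. The choice $\delta=(\E\omega_n(B))^{1/4}$ proves (\ref{first}).

Changing one sign changes $\hat\omega$ by at most $2/n$. So, by Lemma \ref{L1}(a), for fixed $t$ and with probability at least $1-e^{-x}$,
\begin{equation}\label{om}
\omega_n(\sqrt t)\le13\sqrt{\Lambda_t^\eps}+\sqrt{2x/n}.
\end{equation}
Use (\ref{Z}) and (\ref{om}) for all $t=2^k$, $B=\sqrt t$, $\delta=2^{-j}$ with $k,j\ge0$, replacing $x$ by $x+2\log(k+2)+2\log(j+2)$. The total probability of failure is at most $4e^{-x}$.

Now let $2^k\le t<2^{k+1}$, and let $a$ be the expression in parentheses in (\ref{second}). We may assume $a\le1$. Since $\Lambda^\eps_t$ is nondecreasing, (\ref{om}) with $j=0$ gives $\omega_n(2^{k/2})\le C\sqrt a$. Choose $j$ with $a^{1/8}/2<2^{-j}\le a^{1/8}$. Then (\ref{Z}) gives
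$$
Z(2^{k/2},2^{-j})\le Ca^{1/8}+C\sqrt{a\log(j+2)}\le Ca^{1/8}.
$$
It remains to note that $\Delta_n(\sqrt t)\le\sqrt2\,\Delta_n(2^{k/2})$. \qed

\section{Necessary and sufficient conditions for the absence of overfitting}

Let $\Phi(f):=Pe^{-\tilde f}$, and let $\Phi^*$ be the infimum of $\Phi$ over all measurable functions. We call $P$ \emph{approximable} if $\Phi^*$ is also the infimum over the linear span of $\cH$. This is the usual assumption in consistency theorems for boosting. We use the inequality of Zhang (2004),
\begin{equation}\label{Zhang}
R(f)-R^*\le\sqrt{2(\Phi(f)-\Phi^*)}.
\end{equation}

For $h\in\cH$ and $\eta\in(0,1/2]$, let $P_{\mu,h,\eta}$ be the law under which $X\sim\mu$ and $Y$ is $h(X)$ flipped independently with probability $\eta$. With $\theta:=\frac12\log\frac{1-\eta}\eta$, we have under this law
\begin{equation}\label{cosh}
\Phi(f)=2\sqrt{\eta(1-\eta)}\int\cosh(hf-\theta)\,d\mu,\qquad R(f)=\eta+(1-2\eta)\mu\{\sign f\ne h\}.
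\end{equation}
So $\theta h$ minimizes $\Phi$, and the law is approximable.

Let $D(u)$ be the largest size of a subset of $S$ shattered by $\conv(\cH)$ with margin $u$. This is the $\gamma$-VC dimension of Alon, Gonen, Hazan and Moran (2021). Let $D_n(u)$ be the largest size of such a subset of $\{X_1,\dots,X_n\}$.

\begin{theorem}\label{T4}
For any $\cH$, any $\mu$ and any sequence $t_n\to\infty$, the following statements are equivalent.

(i) $\Lambda^\eps_{t_n}\to0$ in probability.

(ii) For every $u>0$, $D_n(u/\sqrt{t_n})/n\to0$ in probability.

(iii) For every $P$ with marginal $\mu$, $\Delta_n(\sqrt{t_n})\to0$ a.s.

(iv) For every $h\in\cH$ and $\eta\in(0,1/2)$, under $P_{\mu,h,\eta}$, $P_n\{\sign f_{t_n}\ne h\}\to0$ in probability.

If they hold, then $R(f_{t_n})\to R^*$ a.s.\ for every approximable $P$ with marginal $\mu$.
\end{theorem}

Statement (iv) says that AdaBoost recovers the clean labels of almost all training examples, that is, it does not fit the noise.

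\begin{theorem}\label{T5}
For any $\cH$ and any sequence $t_n\to\infty$, the following statements are equivalent.

(i) For every $u>0$, $D(u/\sqrt{t_n})=o(n)$.

(ii) For every $\eta\in(0,1/2)$, $\sup_{\mu,h}\E R(f_{t_n})\to\eta$, the data having the law $P_{\mu,h,\eta}$.
\end{theorem}

The proofs use two deterministic lemmas. In the first, $[f]$ denotes $f$ truncated to $[-M,M]$; this device is taken from Bartlett and Traskin (2007).

\begin{lemma}\label{L2}
Let $M\ge1$ and $B>0$. There are $C_M$ and $t_0(B,M)$ such that, for all $t\ge t_0$ and $f\in\cF_B$,
$$
\Phi([f_{t,M}])\le e^{-\Lambda_t}+2e^{-M}+C_M\Delta_n(\sqrt t),\qquad e^{-\Lambda_t}\le P_ne^{-\tilde f}+e^{-M}.
$$
\end{lemma}

{\bf Proof.} For any distribution functions $F,G$, integration by parts gives
$$
\Bigl|\int e^{-[z]}d(F-G)(z)\Bigr|\le e^M\int_{-M}^M|F-G|\le e^M(2M+2)L(F,G).
$$
Also $e^{-[z]}\le e^{-z}+e^{-M}$. The first bound now follows from (\ref{ftM}). The second is trivial if $\Lambda_t>M$. Otherwise it follows from Lemma \ref{L1}(b) with $\beta=e^{-M}$. \qed

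The second lemma shows that even a small decrease of the loss forces the classifier to follow the noise.

\begin{lemma}\label{L3}
For $\lambda\in(0,1]$ there is $t_0(\lambda)$ with the following property. If $t\ge t_0$, $\Lambda_t\ge\lambda$, and $h\in\cH$ satisfies $P_n\{y\ne h(x)\}\ge\frac12e^{-\lambda/4}$, then
$$
P_n\{hf_{t,2}\le-\lambda/8\}\ge\lambda/32 .
$$
\end{lemma}

{\bf Proof.} Let $N:=\{i:Y_i\ne h(X_i)\}$. We claim that
\begin{equation}\label{N}
n^{-1}\sum_{i\in N}e^{h(X_i)f_{t,2}(X_i)}\le\tfrac12e^{-\lambda/2}.
\end{equation}
The left side is the contribution of $N$ to the exponential loss of $f_{t,2}$. If $\Lambda_t>2$, it is at most $e^{-2}$ by (\ref{ftM}), and (\ref{N}) holds.

If $\Lambda_t\le2$, it equals $\frac{1+\rho}2e^{-\Lambda_t}$, where $\frac{1+\rho}2$ is the weight of $N$ in round $t+1$. Adding $-\rho h/2$ to $f_t$ multiplies the loss by
$$
\cosh(\rho/2)-\rho\sinh(\rho/2)\le1-\rho^2/4 .
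$$
Lemma \ref{L1}(b) with $B=1$, $M=2$, $\beta=\lambda^2/16$ gives $|\rho|\le\lambda/2$. This proves (\ref{N}).

By Markov's inequality, at most $\frac n2e^{-3\lambda/8}$ indices in $N$ have $hf_{t,2}>-\lambda/8$. Finally, $\frac12(e^{-\lambda/4}-e^{-3\lambda/8})\ge\lambda/32$. \qed

{\bf Proof of Theorem \ref{T4}.} We compare each statement with
\begin{equation}\label{zero}
\E\omega_n(\sqrt{t_n})\to0 .
\end{equation}
By (\ref{Dom}), this implies (ii). Conversely, (\ref{MV}) gives
\begin{equation}\label{omD}
\omega_n(B)\le Cu+C\sqrt{D_n(u/(2B))/n},\qquad u\in(0,1],
\end{equation}
so (ii) implies (\ref{zero}). By Lemma \ref{L1}(a), (i) implies (\ref{zero}). By (\ref{first}) with $x=2\log n$ and the Borel--Cantelli lemma, (\ref{zero}) implies (iii).

Assume (iii), and let $P$ be approximable. Apply the second bound of Lemma \ref{L2} and the law of large numbers to each term of a minimizing sequence for $\Phi$ in the span of $\cH$. This gives $\limsup e^{-\Lambda_{t_n}}\le\Phi^*$ a.s. By the first bound, for each $M$,
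\begin{equation}\label{lim}
\limsup_n\Phi([f_{t_n,M}])\le\Phi^*+2e^{-M}\quad\text{a.s.}
\end{equation}
Together with (\ref{Zhang}), this proves $R(f_{t_n})\to R^*$ a.s. For purely random labels $\Phi\ge1$. The first bound of Lemma \ref{L2} then gives $\liminf e^{-\Lambda^\eps_{t_n}}\ge1-2e^{-M}$ for every $M$, which is (i).

Under $P_{\mu,h,\eta}$ with $\eta<1/2$, relations (\ref{cosh}) and (\ref{lim}) give
$$
\limsup_n\mu\{hf_{t_n,M}\le\theta/2\}\le C_\eta e^{-M}.
$$
By (iii) for the law of $(X,h(X))$, the same bound holds for $P_n\{hf_{t_n,M}\le0\}$. Letting $M\to\infty$ proves (iv).

Finally, suppose that (\ref{zero}) fails. Then for some $\beta>0$ and infinitely many $n$,
$$
\Pr\{\hat\omega(\sqrt{t_n};\eps)\ge2\beta\}\ge2\beta .
$$
Put $\lambda:=\beta^2/162$, and choose $\eta<1/2$ greater than both $\frac12e^{-\lambda/4}$ and $\frac12-\frac\beta4$. Independently for each $i$, set $Y_i=h(X_i)$ with probability $1-2\eta$, and $Y_i=\eps_i$ otherwise. The resulting law is $P_{\mu,h,\eta}$. With probability tending to one, the label vector differs from $\eps$ in at most $\beta n/2$ places, which changes $\hat\omega$ by at most $\beta$. By Lemma \ref{L1}(a), $\Pr\{\Lambda_{t_n}\ge\lambda\}\ge\beta$ infinitely often. Lemma \ref{L3} now contradicts (iv). \qed

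{\bf Proof of Theorem \ref{T5}.} Under (i), the bounds (\ref{omD}) and (\ref{first}) give $\sup_P\E\Delta_n(\sqrt{t_n})\to0$. Lemma \ref{L2} with $f=\theta h$ gives
$$
\E\Phi([f_{t_n,M}])\le\Phi^*+3e^{-M}+o(1)
$$
uniformly in $\mu$ and $h$. Then (ii) follows from (\ref{Zhang}).

If (i) fails, there are $u,b\in(0,1]$ such that $D(u/\sqrt{t_n})\ge bn$ infinitely often. For such $n$, let $\mu$ be uniform on $m=\lceil bn\rceil$ shattered points. The restriction of $\cF_{\sqrt{t_n}}$ to these points contains $[-u,u]^m$, because its support function is at least $u|\cdot|_1$.

The number of points drawn exactly once has mean $n(1-1/m)^{n-1}\ge ne^{-2/b}$ and has bounded differences. So it exceeds $ne^{-2/b}/2$ with probability tending to one. The function equal to $uY_i$ at these points and to $0$ at the other points shows that $\hat\omega\ge ue^{-2/b}/2$. Hence $\Lambda_{t_n}\ge\lambda$ for some $\lambda=\lambda(u,b)\in(0,1]$, whatever the labels are.

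Fix $h\in\cH$ and $\eta\in(\frac12e^{-\lambda/4},\frac12)$. By Lemma \ref{L3}, with probability tending to one, $\sign f_{t_n}\ne h$ at $\lambda n/32$ or more examples. The sum of the squared multiplicities of the $m$ points has mean at most $2n/b$, so it is at most $8n/b$ with probability at least $3/4$. By the Cauchy--Schwarz inequality, these examples then occupy at least $c\lambda^2bn$ distinct points. Thus $\mu\{\sign f_{t_n}\ne h\}\ge c\lambda^2b$, and (ii) fails by (\ref{cosh}). \qed

{\bf Remark.} The stopping time can be chosen from the data. Let $T_n\le2^n$ be random, with $T_n\to\infty$ and $\Lambda^\eps_{T_n}\to0$ in probability. Then (\ref{second}), Lemma \ref{L2} and (\ref{Zhang}) show that $R(f_{T_n})\to R^*$ in probability for every approximable $P$.

For example, let $T_n$ be the last $t\le2^n$ at which $\Lambda_t^\eps$ does not exceed the first edge $\gamma_1^\eps$ of the random run. By (\ref{norm}) and (\ref{conc}), $\Lambda_t^\eps\le8t(\gamma_1^\eps)^2$ when $\gamma_1^\eps\le1/2$. So this rule works whenever $\gamma_1^\eps\to0$ in probability, that is, for every Glivenko--Cantelli class $\cH$.

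\section{Stopping times for VC-classes and decision trees}

\begin{theorem}\label{T6}
Let $t_n\to\infty$.

(a) Suppose that $\cH$ has $O(m^V)$ distinct restrictions to any $m$ points, where $V\ge2$; for example, $\cH$ has VC-dimension $V$. If $t_n=o(n^{1+1/V})$, then $R(f_{t_n})\to R^*$ a.s.\ for every approximable $P$.

(b) Let $\cH$ consist of the axis-parallel decision trees on $\R^d$, $d\ge2$, with at most $J$ leaves, where $J\ge d+1$ is fixed. If $t_n=o(n^2/\log^{2d-1}n)$, then $R(f_{t_n})\to R^*$ a.s.\ for every $P$. If $\limsup t_n/n^2>0$ and splits are placed midway between consecutive sample values, then AdaBoost is not universally consistent.
\end{theorem}

{\bf Proof.} We use the link with discrepancy observed by Alon, Gonen, Hazan and Moran (2021). If $x_1,\dots,x_m$ are shattered with margin $u$, then
$$
um\le\min_{s\in\{-1,1\}^m}\max_{h\in\cH}\sum_is_ih(x_i).
$$
In case (a), the right side is $O(m^{1/2-1/(2V)})$ by Theorem 5.3 in Matou\v sek (1999). Hence
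\begin{equation}\label{DV}
D(u)\le C_{\cH}\,u^{-2V/(V+1)},
\end{equation}
and statement (ii) of Theorem \ref{T4} holds.

In case (b), a tree is a signed sum of at most $J$ indicators of boxes. The discrepancy of $m\ge2$ points with respect to boxes is $O(\log^{d-1/2}m)$ (Nikolov (2017)). So $D_n(u)\le C_{d,J}\,u^{-1}\log^{d-1/2}n$, and (ii) holds again. The span of $\cH$ contains the indicators of all orthants, hence of all sets in an algebra that generates the Borel $\sigma$-field. Every bounded measurable function is therefore a limit in $\mu$-measure of a uniformly bounded sequence in the span. Thus every $P$ is approximable.

For the negative statement, let $\mu$ be uniform on a unit segment of the first axis. Any labeling of the sample is a combination of thresholds with total weight at most $n$. So all edges are at least $1/n$, and by (\ref{prog}) there is $\lambda\in(0,1]$ with $\Lambda_{t_n}\ge\lambda$ infinitely often. Take $P_{\mu,1,\eta}$ with $\frac12e^{-\lambda/4}<\eta<\frac12$. By Lemma \ref{L3}, with probability tending to one, $f_{t_n}<0$ at $\lambda n/32$ or more sample points, and hence on their Voronoi cells.

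Put $\beta:=\lambda/1024$. The expected number of sample points within $\beta/n$ of another sample point or of an endpoint is at most $4\beta n$. So, with probability at least $3/4$, there are at most $\lambda n/64$ of them. All other cells have length at least $\beta/n$. Hence $\mu\{f_{t_n}<0\}\ge\lambda\beta/64$, and consistency fails. \qed

\section{The overfitting time for combinations of halfspaces}

Let $d\ge2$, and let $\cH$ consist of the $\pm1$-indicators of open and closed halfspaces in $\R^d$, together with the two constants. Put $B_n:=n^{(d+1)/(2d)}$, so that $B_n^2=n^{1+1/d}$.

\begin{theorem}\label{T7}
AdaBoost stopped at round $t_n$ is universally consistent if and only if $t_n\to\infty$ and $t_n=o(n^{1+1/d})$. In that case $R(f_{t_n})\to R^*$ a.s.\ for every $P$.
\end{theorem}

\begin{theorem}\label{T8}
Let $\mu$ have a bounded density on $[0,1]^d$, and let $p(x):=\Pr\{Y=1\mid X=x\}$.

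(a) If $\mu\{p\notin\{0,\frac12,1\}\}>0$, then there are $a,b>0$ such that, for all large $n$,
\begin{equation}\label{bad}
\Pr\bigl\{R(f_t)\ge R^*+b\ \text{ for all }t\ge an^{1+1/d}\bigr\}\ge1/2 .
\end{equation}

(b) For every $a>0$ there are $\eta\in(0,1/2)$ and $b>0$ such that (\ref{bad}) holds under $P_{\mu,1,\eta}$ for all large $n$.

(c) For every $h\in\cH$, under $P_{\mu,h,\eta}$,
$$
\lim_{\eta\to0}\limsup_{n\to\infty}\E\sup_{t\ge1}R(f_t)=0 .
$$
\end{theorem}

From now on $\mu$ is as in Theorem \ref{T8}, and constants may depend on $d$ and on the bound for the density. The main step is the next result. It states that a combination of halfspaces with total weight $B_n$ cannot be noticeably negative on a fixed fraction of the sample by means of narrow spikes.

\begin{theorem}\label{T9}
For every $a\in(0,1)$ there is $b>0$ such that, for all large $n$, the following holds with probability at least $0.9$: every $f\in\cF_{B_n}$ with $P_n\{f\le-a\}\ge a$ satisfies $\mu\{f<0\}\ge b$.
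\end{theorem}

{\bf Proof.} Let $q:=\lceil5^{10/a}\rceil$. Let $Q\ge3$ be a large number, chosen at the end, and put $b:=a^2/(480qQ)$. The constants below do not depend on $Q$. Suppose that, for infinitely many $n$, a function violating the conclusion exists with probability greater than $0.1$.

\emph{Step 1: hiding the sample among nearby points.} Divide the cube into $k^d$ congruent cells, where $k:=\lceil(Qn)^{1/d}\rceil$. For large $n$ we have $k^d\le2Qn$. Independently for each $i\le n$, draw a cell $\Pi_i$ according to $\mu$, and then draw independent points $Z_{i1},\dots,Z_{iq}$ from $\mu(\cdot\mid\Pi_i)$. Let $J_1,\dots,J_n$ be independent and uniform on $\{1,\dots,q\}$, independent of the array $Z$. We may take $X_i=Z_{iJ_i}$. Given the sample and the indices $J_i$, the remaining points are independent, those in row $i$ having the law $\mu(\cdot\mid\Pi_i)$.

Let $n_\Pi$ be the number of sample points in a cell $\Pi$. Summing over cells of positive measure,
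$$
\E\sum_\Pi n_\Pi^2/\mu(\Pi)\le nk^d+n^2\le3Qn^2 .
$$
So, with probability at least $0.05$, this sum is at most $60Qn^2$ and a violating function $f$ exists. Fix such a sample and such an $f$.

Call a cell \emph{heavy} if $\mu(f<0\mid\Pi)>1/(2q)$. The heavy cells have total measure at most $2qb$. By the Cauchy--Schwarz inequality they contain at most $(120qbQ)^{1/2}n=an/2$ sample points. Thus at least $an/2$ indices $i$ have $f(X_i)\le-a$ and $\Pi_i$ not heavy. For each of them, independently and with probability at least $1/2$, $f$ is nonnegative at all other points of row $i$. So, with conditional probability tending to one, there is a set $I$ of size $\ell:=\lceil an/5\rceil$ such that
\begin{equation}\label{row}
f(Z_{ij})-f(Z_{iJ_i})\ge a\qquad\text{for all }i\in I,\ j\ne J_i .
\end{equation}

If $h\in\cH$ is not constant on row $i$, then $Z_{i1}$ lies within $\sqrt d/k$ of the boundary of the halfspace. Slabs of this width have measure at most $C/k$ and form a VC-class. Also $n/k\gg\log n$, because $d\ge2$. By the relative Vapnik--Chervonenkis inequality, with probability tending to one,
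\begin{equation}\label{slab}
\text{each }h\in\cH\text{ is nonconstant on at most }Cn/k\text{ rows.}
\end{equation}
We can therefore fix an array $Z$ that satisfies (\ref{slab}) and for which, with probability at least $0.04$ over $(J_i)$, (\ref{row}) holds for some $f\in\cF_{B_n}$ and some $I$ of size $\ell$.

\emph{Step 2: shattering the differences.} There are at most $2^n$ sets $I$. For one of them, the set $\mathcal V$ of vectors $(J_i)_{i\in I}$ for which (\ref{row}) can be satisfied has at least $0.04\cdot2^{-n}q^\ell$ elements.

Let $m$ be the Natarajan dimension of $\mathcal V$. This is the largest size of a set $\sigma\subset I$ admitting pairs $j_i\ne j_i'$, $i\in\sigma$, such that the restriction of $\mathcal V$ to $\sigma$ contains $\prod_{i\in\sigma}\{j_i,j_i'\}$. By Haussler and Long (1995),
$$
|\mathcal V|\le\sum_{j\le m}\binom\ell j\binom q2^j\le2^nq^{2m}.
$$
Hence $q^{\ell-2m}\le25\cdot4^n\le5^n$, and $m\ge an/20$ by the choice of $q$.

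Put $U_i:=Z_{ij_i}$ and $U_i':=Z_{ij_i'}$. By (\ref{row}), for each $s\in\{-1,1\}^\sigma$ some $f\in\cF_{B_n}$ satisfies $s_i(f(U_i)-f(U_i'))\ge a$ for all $i\in\sigma$. Therefore, with $T:=\{(h(U_i)-h(U_i'))_{i\in\sigma}:h\in\cH\}$,
\begin{equation}\label{l1}
a|v|_1\le B_n\max_{\tau\in T}\langle v,\tau\rangle\qquad\text{for all }v\in\R^\sigma .
\end{equation}

\emph{Step 3: a contradiction.} By (\ref{slab}), the vectors of $T$ have length at most $r:=C\sqrt{n/k}$. Halfspaces have $O(N^d)$ restrictions to $N$ points. So the packing lemma (Haussler (1995); Lemma 5.14 in Matou\v sek (1999)) shows that any family of their restrictions to at most $2n$ points, separated by $\delta$ in Hamming distance, has at most $C(n/\delta)^d$ members. Consequently, for each $j\ge0$, $T$ has a $2^{-j}r$-net of size at most $C4^{jd}k^d\le C4^{jd}Qn$.

Link each point of a net to a nearest point of the preceding net, and the points of the first net to the origin. Then every $\tau\in T$ is a finite sum $\sum_j\tau_j$ with $\tau_j\in T_j$, where $|T_j|\le C4^{jd}Qn$ and the vectors of $T_j$ have length at most $2^{1-j}r$.

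Let $\lambda_j:=C_1\sqrt{j+\log Q}$. The inequality of \v Sid\'ak (1967) states that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence
$$
\Pr\bigl\{|\langle g,\tau\rangle|\le\lambda_j|\tau|\text{ for all }j\text{ and }\tau\in T_j\bigr\}
\ge\exp\Bigl(-4\sum_j|T_j|e^{-\lambda_j^2/2}\Bigr)\ge e^{-n}
$$
if $C_1$ is large. On this event $\max_{\tau\in T}\langle g,\tau\rangle\le Cr\sqrt{\log Q}$. By (\ref{l1}), it follows that $|g|_1\le\beta n$, where
$$
\beta:=Ca^{-1}Q^{-1/(2d)}\sqrt{\log Q}.
$$
On the other hand, the volume of the $\ell_1$-ball in $\R^m$ gives
$$
\Pr\{|g|_1\le\beta n\}\le(2\beta n)^m/m!\le(40e\beta/a)^m .
$$
Choose $Q$ so large that $40e\beta/a<e^{-20/a}$. Then the last bound is less than $e^{-n}$, a contradiction. \qed

We also need a lower bound on the edges. It is a weighted form of the discrepancy bound of Alexander (1990), whose method was applied to boosting by Alon, Gonen, Hazan and Moran (2021).

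\begin{lemma}\label{L4}
Let $x_1,\dots,x_n\in[0,1]^d$ be distinct, and let $\rho_i:=\min(1,\min_{j\ne i}|x_i-x_j|)$. For all $v\in\R^n$,
$$
\sum_i\rho_iv_i^2\le C\max_{h\in\cH}\Bigl(\sum_iv_ih(x_i)\Bigr)^2 .
$$
\end{lemma}

{\bf Proof.} Add a fixed point $x_0$ at distance $1$ from the cube, with weight $v_0:=-\sum_{i\ge1}v_i$. Since $1\in\cH$, this multiplies the maximum by at most $4$. Let $h$ be a random halfspace, with a uniform normal direction and an offset uniform on a large fixed interval. Then $\E h(x_i)h(x_j)=1-c|x_i-x_j|$. As the weights now sum to zero,
$$
\E\Bigl(\sum_{i\ge0}v_ih(x_i)\Bigr)^2=-c\sum_{i,j\ge0}v_iv_j|x_i-x_j| .
$$
Let $\psi\ge0$ be smooth, radial and supported in the open ball of radius $1/2$, with $\int\psi^2=1$. By scaling, $\int_0^\infty(1-\psi*\psi(z/s))\,ds$ is a finite positive multiple of $|z|$. So the right side above is a positive multiple of
$$
\int_0^\infty s^{-d}\int\Bigl(\sum_{i\ge0}v_i\psi\Bigl(\frac{z-x_i}s\Bigr)\Bigr)^2dz\,ds .
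$$
For $s\le\rho_i$, the support of the $i$th term is disjoint from the others. Hence this integral is at least $\sum_{i\ge1}\rho_iv_i^2$. \qed

{\bf Proof of Theorem \ref{T8}.} Apply Lemma \ref{L4} to $v_i=w_iY_i$, where $w_i$ are the weights in round $t$. By the Cauchy--Schwarz inequality, for every set $N$ of indices,
\begin{equation}\label{edge}
\sum_{i\in N}w_i\le C\gamma_t\Bigl(\sum_{i\in N}\rho_i^{-1}\Bigr)^{1/2}.
\end{equation}
Since $\Pr\{\rho_i<s\}\le Cns^d$ for $s\le1$, and $d\ge2$, we have $\E\rho_i^{-1}\le Cn^{1/d}$. Take $N=\{1,\dots,n\}$ and use Markov's inequality. With probability at least $3/4$, all edges are at least $c/B_n$. On this event, (\ref{prog}) and (\ref{ftM2}) give
\begin{equation}\label{late}
\Lambda_t\ge ca,\qquad f_{t,M}\in\cF_{CMB_n}\qquad\text{for all }t\ge aB_n^2 .
\end{equation}

(b) Let $\lambda:=\min(1,ca)$ and $\frac12e^{-\lambda/4}<\eta<\frac12$. With probability at least $3/4-o(1)$, Lemma \ref{L3} with $h=1$ gives $P_n\{f_{t,2}\le-\lambda/8\}\ge\lambda/32$ for all $t\ge aB_n^2$. Theorem \ref{T9}, applied to a fixed multiple of $f_{t,2}$, bounds $\mu\{f_t<0\}$ from below for all these $t$. The total probability is at least $0.65-o(1)$, and (\ref{bad}) follows from (\ref{cosh}).

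(a) There are $\kappa>0$ and a set $U$ of positive measure on which $\frac12+\kappa\le p\le1-\kappa$, or on which the same holds for $1-p$. The two cases differ only by signs, and we treat the first. Put $\beta:=\kappa\mu(U)/4$. With probability tending to one, at least $2\beta n$ examples have $X_i\in U$ and $Y_i=-1$.

Choose $M$ with $e^{1-M}\le\beta$, and then $a$ with $ca\ge M$ in (\ref{late}). By (\ref{ftM}), $P_n\{\tilde f_{t,M}\le1\}\le\beta$ for all $t\ge aB_n^2$. So $f_{t,M}<-1$ at $\beta n$ or more sample points in $U$.

Given the set of indices with $X_i\in U$, these points form a sample from $\mu(\cdot\mid U)$, which has a bounded density. The size of this sample is at least $2\beta n$. Apply Theorem \ref{T9} to it and to a fixed multiple of $f_{t,M}$. This gives $b'>0$ such that, with total probability at least $0.65-o(1)$, $\mu(U\cap\{f_t<0\})\ge b'$ for all $t\ge aB_n^2$. Then $R(f_t)-R^*\ge2\kappa b'$.

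(c) Let $N$ be the set of flipped labels. The edge of $h$ is $1-2\sum_{i\in N}w_i\le\gamma_t$. So (\ref{edge}) gives
$$
1/\gamma_t\le1+C\Bigl(\sum_{i\in N}\rho_i^{-1}\Bigr)^{1/2}.
$$
The sum has mean at most $C\eta B_n^2$. Fix $M\ge1$. By (\ref{ftM2}), for large $n$ and with probability at least $1-\sqrt\eta$, all $f_{t,M}$ belong to $\cF_B$, where $B:=CM\eta^{1/4}B_n$. On this event, for all $t\ge1$,
$$
R(f_t)\le P_n\{\tilde f_{t,M}\le1\}+\Delta_n(B)\le e^{1-M}+e^{1-\Lambda_1}+\Delta_n(B),
$$
and $e^{-\Lambda_1}=(1-\gamma_1^2)^{1/2}\le2\sqrt{|N|/n}$. By (\ref{omD}) and (\ref{DV}) with $V=d$,
$$
\omega_n(B)\le Cu+C(M\eta^{1/4}/u)^{d/(d+1)}\qquad\text{for all }u\in(0,1].
$$
So (\ref{first}) shows that $\limsup_n\E\Delta_n(B)\to0$ as $\eta\to0$. It remains to let $M\to\infty$. \qed

{\bf Proof of Theorem \ref{T7}.} Every $P$ is approximable. Indeed, a bounded measurable function is a limit in $\mu$-measure of uniformly bounded trigonometric polynomials. Each such polynomial is a bounded pointwise limit of functions in the span of $\cH$, because it is a finite sum of bounded continuous functions of linear forms. Sufficiency now follows from Theorem \ref{T6}(a) with $V=d$.

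If $\limsup t_n/n^{1+1/d}>0$, consistency fails by Theorem \ref{T8}(b). If $t_n\le t$ infinitely often, let $X$ be uniform on a segment, and let $Y$ alternate on $2t+2$ equal subintervals. A combination of $t$ halfspaces has at most $t$ jumps along the segment, so it is constant on two adjacent subintervals. Hence $R(f_{t_n})\ge1/(2t+2)$ infinitely often, while $R^*=0$. \qed

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Alexander, R. (1990). Geometric methods in the study of irregularities of distribution. {\it Combinatorica} 10, 115--136.

Alon, N., Gonen, A., Hazan, E. and Moran, S. (2021). Boosting simple learners. {\it Proc.\ STOC}.

Bartlett, P. and Traskin, M. (2007). AdaBoost is consistent. {\it J. Mach.\ Learn.\ Res.} 8, 2347--2368.

Bickel, P., Ritov, Y. and Zakai, A. (2006). Some theory for generalized boosting algorithms. {\it J. Mach.\ Learn.\ Res.} 7, 705--732.

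B\"uhlmann, P. and Hothorn, T. (2007). Boosting algorithms: regularization, prediction and model fitting (with discussion). {\it Statist.\ Sci.} 22.

da Cunha, A., Larsen, K. G. and Zou, L.-Y. (2026). Boosting and the expressive power of simple weak learners via the $\gamma$-VC dimension. arXiv:2610.10383.

Freund, Y. and Schapire, R. (1997). A decision-theoretic generalization of on-line learning and an application to boosting. {\it J. Comput.\ System Sci.} 55, 119--139.

Garg, S., Balakrishnan, S., Kolter, J. Z. and Lipton, Z. (2021). RATT: leveraging unlabeled data to guarantee generalization. arXiv:2105.00303.

Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. {\it Lecture Notes in Math.} 1317, 84--106.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. {\it J. Combin.\ Theory A} 69, 217--232.

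Haussler, D. and Long, P. (1995). A generalization of Sauer's lemma. {\it J. Combin.\ Theory A} 71, 219--240.

H\o gsgaard, M. M. (2026). Tight generalization bound for AdaBoost. arXiv:2607.26838.

Jiang, W. (2002). On weak base hypotheses and their implications for boosting regression and classification. {\it Ann.\ Statist.} 30, 51--73.

Jiang, W. (2004). Process consistency for AdaBoost. {\it Ann.\ Statist.} 32, 13--29.

Koltchinskii, V. (2001). Rademacher penalties and structural risk minimization. {\it IEEE Trans.\ Inform.\ Theory} 47, 1902--1914.

Koltchinskii, V. and Panchenko, D. (2002). Empirical margin distributions and bounding the generalization error of combined classifiers. {\it Ann.\ Statist.} 30, 1--50.

Larsen, K. G. and Schalburg, N. (2025). Tight margin-based generalization bounds for voting classifiers over finite hypothesis sets. arXiv:2511.20407.

Liang, T. and Sur, P. (2022). A precise high-dimensional asymptotic theory for boosting and minimum-$\ell_1$-norm interpolated classifiers. {\it Ann.\ Statist.} 50.

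Mallinar, N., Simon, J., Abedsoltan, A., Pandit, P., Belkin, M. and Nakkiran, P. (2022). Benign, tempered, or catastrophic: a taxonomy of overfitting. {\it Proc.\ NeurIPS}.

Matou\v sek, J. (1999). {\it Geometric Discrepancy}. Springer.

Mendelson, S. and Vershynin, R. (2003). Entropy and the combinatorial dimension. {\it Invent.\ Math.} 152, 37--55.

Mukherjee, I., Rudin, C. and Schapire, R. (2013). The rate of convergence of AdaBoost. {\it J. Mach.\ Learn.\ Res.} 14, 2315--2347.

Nikolov, A. (2017). Tighter bounds for the discrepancy of boxes and polytopes. {\it Mathematika} 63, 1091--1113.

Rakhlin, A. and Zhai, X. (2019). Consistency of interpolation with Laplace kernels is a high-dimensional phenomenon. {\it Proc.\ COLT}.

Schapire, R., Freund, Y., Bartlett, P. and Lee, W. S. (1998). Boosting the margin: a new explanation for the effectiveness of voting methods. {\it Ann.\ Statist.} 26, 1651--1686.

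\v Sid\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. {\it J. Amer.\ Statist.\ Assoc.} 62, 626--633.

Telgarsky, M. (2013). Boosting with the logistic loss is consistent. {\it Proc.\ COLT}.

Tikhomirov, V. M. (1960). Diameters of sets in function spaces and the theory of best approximations. {\it Russian Math.\ Surveys} 15(3), 75--111.

Wyner, A., Olson, M., Bleich, J. and Mease, D. (2017). Explaining the success of AdaBoost and random forests as interpolating classifiers. {\it J. Mach.\ Learn.\ Res.} 18.

Zhang, T. (2004). Statistical behavior and consistency of classification methods based on convex risk minimization. {\it Ann.\ Statist.} 32, 56--85.

Zhang, T. and Yu, B. (2005). Boosting with early stopping: convergence and consistency. {\it Ann.\ Statist.} 33, 1538--1579.

\endgroup
\end{document}
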